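\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\M{\mathcal M}\def\N{\mathcal N}\def\I{\mathcal I}\def\V{\mathcal V}
\def\Y{\mathfrak Y}\def\Sym{\mathfrak S}\def\Sch{\mathbb S}
\def\e{\mathbf e}\def\bu{\mathbf u}\def\bh{\mathbf h}
\def\la{\lambda}

\begin{document}

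\title{The refined $A$-polynomials and the weights of the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S_g$ be the quiver with one vertex and $g\geq2$ loops. Its Kac polynomial $A_n(q)$ counts the absolutely indecomposable representations of dimension $n$ over $\F_q$. Rodriguez Villegas~\cite{RV} wrote $A_n$ as a sum of terms $A_\la$, one for each partition $\la$ of $n$ (see \S\ref{defn}). These are now known to be polynomials with non-negative integer coefficients~\cite{Hua}; see also~\cite{Moz}. The main theorem of~\cite{RV} evaluates them at $q=1$. If $\la$ has $m_i$ parts equal to $i$, then
\begin{equation}\label{RV-fmla}
A_\la(1)=\frac1{\rho n}\sum_{k\mid m}\frac{\mu(k)}{k\,P_1(m/k)}
\prod_{i\geq1}\binom{\rho P_i(m/k)-1+m_i/k}{m_i/k},
\end{equation}
where $\rho:=2g-2$ and $P_i(m):=\sum_j\min(i,j)m_j$. This number was conjectured in~\cite{RV} to count the components of type $\la$ of the $\C^\times$-fixed locus in the moduli space of Higgs bundles. Reineke~\cite{Re} proved this for $\la=(1^n)$.

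In this note we pass from the value at $1$ to the whole polynomial. We show that every coefficient of $A_\la(q)$ is a Hodge number attached to the components of type $\la$.

Let $C$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$, and let $d$ be prime to $n$. Let $\M$ be the moduli space of stable Higgs bundles $(F,\theta)$ on $C$ of rank $n$ and degree $d$. It has dimension $2D$, where $D:=(g-1)n^2+1$. The nilpotent cone $\N\subseteq\M$ is projective of pure dimension $D$~\cite{Lau} and is homotopy equivalent to $\M$. Its irreducible components therefore form a basis of
$$
V:=H_{2D}(\M,\C).
$$
A component has \emph{type} $\la$ if $\rk\ker\theta^k=\la_1+\cdots+\la_k$ for all $k$ at its general point. Let $V_{\unrhd\la}$ be the span of the components whose type dominates $\la$, and $V_{\rhd\la}$ the span of those whose type dominates $\la$ strictly.

The space $V$ has a second filtration. Since $\M$ is diffeomorphic to the twisted character variety of~\cite{HRV}, $V$ inherits the weight filtration $W$ of that variety. By the $P=W$ theorem~\cite{MS,HMMS} it is dual to the perverse filtration of the Hitchin map. For a subquotient $U$ of $V$ with the induced filtration put
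$$
\wt(U;q):=\sum_i\dim\Gr^W_{-2D-2i}U\;q^i .
$$

\begin{theorem}\label{main}
For every $g\geq2$, every coprime $n,d$ and every partition $\la$ of $n$,
$$
\wt\left(V_{\unrhd\la}/V_{\rhd\la};q\right)=A_\la(q).
$$
More precisely, there is a canonical decomposition $V=\bigoplus_{|\la|=n}U_\la$ such that
$$
V_{\unrhd\la}=\bigoplus_{\mu\unrhd\la}U_\mu,\qquad
W_kV=\bigoplus_\la\,(W_kV\cap U_\la),\qquad \wt(U_\la;q)=A_\la(q).
$$
\end{theorem}

The proof gives an explicit basis of algebraic cycles adapted to both filtrations (Proposition~\ref{basis}). For example, when $g=2$ and $n=3$ we have
$$
A_{(1,1,1)}=q^{10}+q^8+q^7,\qquad A_{(2,1)}=q^6+q^5,\qquad A_{(3)}=q^4.
$$
The three types thus carry the weights $-40,-36,-34$, then $-32,-30$, and finally $-28$. Bozec~\cite[Introduction]{Bo} suggested that some structure on the set of components should account for the individual coefficients of $A_n$. Theorem~\ref{main} supplies such a structure.

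Forgetting either filtration gives the following.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The right side of~\eqref{RV-fmla} is the number of components of $\N$ of type $\la$. It is also the number of components of $\M^{\C^\times}$ consisting of chains whose ranks are a rearrangement of $\la$.
\item[(ii)] We have $\sum_j\dim W_{2j}H^{2j}(\M)\,q^{D-j}=A_n(q)$.
\end{enumerate}
\end{corollary}

\begin{remark}
We claim no priority for these two specializations. Part (i) is the conjecture of~\cite{RV}. As \S\ref{filtrations} shows, it already follows by combining~\cite{Bo} with~\cite{RRT}. The enumeration of the components and its relation to $A_\la(1)$ are the subject of recent work of Seroux~\cite{Se}, and the equality $\dim V=A_n(1)$ is due to Mellit~\cite{Me}. Part (ii) is the purity conjecture of~\cite[\S4.4]{HRV}; on the pure part see the recent paper of Schiffmann and Vasserot~\cite{SV}. To our knowledge the determination of the weights type by type is new. The extreme case $\la=(n)$ should be compared with the theorem of Earl and Kirwan~\cite{EK} on the top degree of the Pontryagin ring of the moduli space of bundles.
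\end{remark}

To prove the theorem we replace the components of $\N$ by cycles in other Hitchin fibres, built from Bhosle's generalized parabolic bundles~\cite{Bh}. We integrate over these cycles using the Verlinde formula and a factorization as in~\cite{NR}. The answer is a series of the kind introduced by Witten~\cite{Wi} and studied by Szenes~\cite{Sz}. The degree of this series bounds the weights, and its behaviour under rescaling shows that the bound is exact. Zonotopes were used for Hitchin fibres over reduced spectral curves in~\cite{MMP}. The rescaling argument is modelled on subdivision of box splines~\cite{dBHR}.

\section{The polynomials and the two filtrations}\label{filtrations}

For a vector $x$ we write $|x|$ for the sum of its entries and $x(I)$ for the sum of the entries indexed by $I$. A \emph{proper} subset is also understood to be non-empty. We put $[k]:=\{1,\dots,k\}$, $\e(t):=e^{2\pi it}$ and $\Delta(y):=\prod_{\alpha<\beta}(y_\alpha-y_\beta)$.

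\subsection{Definition of $A_\la(q)$}\label{defn}

Let $\langle\la,\la\rangle:=\sum_{i,j}\min(\la_i,\la_j)$. With $m=(m_1,m_2,\ldots)$ the multiplicities of $\la$ and $T^m:=\prod T_i^{m_i}$, the $A_\la$ are defined by
\begin{equation}\label{A-defn}
\sum_{\la\neq0}A_\la(q)T^m=(q-1)\Log\sum_\la
\frac{q^{(g-1)\langle\la,\la\rangle}}{\prod_i\prod_{k=1}^{m_i}(1-q^{-k})}\,T^m,
\end{equation}
where $\Log$ is the plethystic logarithm.

Let $\la=(\la_1\geq\cdots\geq\la_s>0)$ be a partition of $n$, and let $\Aut(\la)$ be the group of permutations of $[s]$ preserving it. For $i\neq j$ and $I\subseteq[s]$ put
$$
a_{ij}:=\rho\min(\la_i,\la_j),\qquad a(I):=\sum_{i\in I,\,j\notin I}a_{ij},\qquad
a_\la:=\sum_{i<j}a_{ij},\qquad c_\la:=\rho\binom n2-a_\la .
$$
The $a_{ij}$ are even, and $D-c_\la=(g-1)\langle\la,\la\rangle+1$. Put
$$
p_I(u):=\prod_{i\in I,\,j\notin I}(u_i-u_j)^{a_{ij}}.
$$
The \emph{Dahmen--Micchelli space} $\mathcal D_\la$ consists of the polynomials $f$ on $\{\xi\in\C^s:|\xi|=0\}$ with $p_I(\partial)f=0$ for all proper $I$. It is graded and closed under differentiation. Let $\I_\la:=\mathcal D_\la^{\Aut(\la)}$.

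The next lemma is a case of~\cite[Theorem 1.2]{RRT}. We include the deduction to fix the normalization.

\begin{lemma}\label{hilbert}
We have $A_\la(q)=\sum_k\dim(\I_\la)_k\,q^{D-c_\la-k}$.
\end{lemma}

\begin{proof}
Consider the symmetric quiver with vertices $1,\dots,n$ and $\rho\min(i,j)+\delta_{ij}$ arrows from $i$ to $j$. Its cohomological Hall algebra is $\bigoplus_\la\C[u_1,\dots,u_{l(\la)}]^{\Aut(\la)}$, summed over the partitions with parts at most $n$. The product is the shuffle product with kernel $p_I$. The Euler form is even, so by Efimov's theorem~\cite[Theorem 1.1]{Ef} this is a free commutative algebra.

Give a polynomial of degree $k$ in the summand $\la$ the weight $q^{(g-1)\langle\la,\la\rangle-k}T^m$. This weight is multiplicative, and the character of the algebra is the series following $\Log$ in~\eqref{A-defn}. Hence $A_\la(q)/(q-1)$ is the character of the indecomposables in the summand $\la$. The decomposables are the invariants in the ideal generated by the $p_I$ for $I$ proper. So the indecomposables are the tensor product of $\C[\,|u|\,]$ with the graded dual of $\I_\la$, and the formula follows.
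\end{proof}

\subsection{The components}

Let $\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\R^s$ and consider the zonotope
$$
\mathcal Z_\la:=\sum_{i<j}a_{ij}\left[-\tfrac12,\tfrac12\right](\epsilon_i-\epsilon_j)
=\left\{\xi\in\R^s:\ |\xi|=0,\ \xi(I)\leq\tfrac12a(I)\text{ for all }I\right\}.
$$
Put $X_\la:=\Z^s\cap(\frac dn\la+\mathcal Z_\la)$. Let $X_\la^+$ consist of the $x\in X_\la$ with $x_i\geq x_{i+1}$ whenever $\la_i=\la_{i+1}$. It is a set of representatives for the orbits of $\Aut(\la)$.

By coprimality $\frac dn\la(I)\notin\Z$ for proper $I$, so the translate $\frac dn\la+\mathcal Z_\la$ is generic. The vectors $\epsilon_i-\epsilon_j$ form a unimodular system. A theorem of Dahmen and Micchelli (\cite{DM}, see also~\cite[Theorem 3.9]{HR}) therefore says that
\begin{equation}\label{DM}
\mathcal D_\la\longrightarrow\C^{X_\la},\qquad f\mapsto\left(f(x-\tfrac dn\la)\right)_{x\in X_\la},
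\quad\text{is an isomorphism.}
\end{equation}

\begin{theorem}[Bozec~\cite{Bo}]\label{bozec}
The components of $\N$ of type $\la$ are indexed by $X^+_\la$. At the general point of the component $\N_{\la,x}$ we have
$$
\deg\ker\theta^k=x([k])-\tfrac12a([k]),\qquad k=1,\dots,s.
$$
Moreover, $\N_{\la,x}$ is the closure of the downward flow from a fixed component whose chains have as ranks a rearrangement of $\la$.
\end{theorem}

This restates~\cite[\S2.2, Theorem 3.1 and the last theorem of \S3]{Bo}. To translate, define $x$ by the displayed formula. Bozec's Jordan type $(r_k,d_k)$ has $r_k=\la_k-\la_{k+1}$. When $r_k=0$ we find $d_k=x_k-x_{k+1}$, and this must be non-negative. His canonical regions correspond to the subsets $I\subseteq[s]$, the height of column $k$ being $\#(I\cap[k])$. Summing over rows shows that such a region has rank $\la(I)$ and degree $x(I)-\frac12a(I)$. His criterion, that all these regions have slope at most $d/n$, thus reads $x\in X_\la$.

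\subsection{The weights}

Fix a theta characteristic and a point $o\in C$. For a family of bundles $E$ put $\Theta(E):=\det R\Gamma(C,E\otimes K^{1/2})^{-1}$. The class
$$
\omega:=c_1(\Theta(F))+\tfrac dn\,c_1(F_o)\in H^2(\M)
$$
does not depend on the choice of the universal bundle $F$. It is proportional to the generalized theta class, and is ample relative to the Hitchin map~\cite{Fa}.

Let $R=\bigoplus R_j$ be the ring of symmetric polynomials in $n$ variables that are invariant under simultaneous translation. For $\phi\in R$ let $\phi(F_o)$ be its value on the Chern roots of $F_o$. Define
$$
\Phi:V\to R^*:=\bigoplus_jR_j^*,\qquad \Phi(z)(\phi):=\int_ze^\omega\phi(F_o).
$$

\begin{lemma}\label{weights}
The map $\Phi$ is injective and all weights of $V$ are even. A class $z$ lies in $W_{2j-4D}V$ if and only if $\Phi(z)$ vanishes on $R_i$ for all $i>j$.
\end{lemma}

\begin{proof}
By Markman~\cite{Ma}, $H^*(\M)$ is generated by $H^1$ and the K\"unneth components of the Chern classes $c_k$ of the universal $\mathrm{PGL}_n$-bundle. On the character variety the former have Hodge type $(1,1)$ and the latter type $(k,k)$~\cite{HRV,Sh}. Hence all weights are even. The only generators whose weight equals their degree are the restrictions of the $c_k$ to $o$, and the others have larger weight. So the lowest piece $W_{2i}H^{2i}$ is the image of $R_i$.

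By $P=W$ and the relative hard Lefschetz theorem, the maps
\begin{equation}\label{HL}
\omega^{D-i}:W_{2i}H^{2i}\longrightarrow\Gr^W_{4D-2i}H^{2D},\qquad 0\leq i\leq D,
\end{equation}
are isomorphisms. The weights of $H^{2D}$ lie between $2D$ and $4D$. Therefore $W_{4D-2j}H^{2D}$ is the sum of the images of $\omega^{D-i}R_i$ for $j\leq i\leq D$. Now take annihilators.
\end{proof}

\section{The case $n=2$}

We first look at rank two, where most of the argument is already visible. Nothing in this section is used later. Take $d=1$. Then $D=4g-3$, $c_{(1,1)}=0$ and $c_{(2)}=\rho$. The space $\I_{(1,1)}$ consists of the even polynomials in one variable of degree less than $\rho$. Thus
$$
A_{(1,1)}=q^D+q^{D-2}+\cdots+q^{D-\rho+2},\qquad A_{(2)}=q^{D-\rho}.
$$
Consider a spectral curve made of two sections of $K$ meeting transversally. Its Hitchin fibre has $\rho$ components $Y_x$, indexed by $x\in X_{(1,1)}$. Let $\gamma_1,\gamma_2$ be the Chern classes of the eigenlines of $\theta$ in $F_o$. Proposition~\ref{volume} below says that, for small $\xi$ and up to a constant,
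$$
\sum_x\e\left(u(x_1-\tfrac12)\right)\int_{Y_x}e^{\omega+\xi(\gamma_1-\gamma_2)}
=\sin^\rho(\pi u)\sum_{m\in\Z}\frac{(-1)^m\,\e(\xi(m+u))}{(m+u)^\rho}.
$$
The coefficient of $u^k$ on the right is a polynomial in $\xi$ of degree at most $k$. This is clear for the term $m=0$, and the other terms add up to Bernoulli polynomials. By Lemma~\ref{weights} the cycle $\sum_x(x_1-\frac12)^k[Y_x]$ lies in $W_{2k-4D}$. The values $k=0,2,\dots,\rho-2$ correspond to the terms of $A_{(1,1)}$.

For $\la=(2)$ the cycle is the moduli space of stable bundles. The series is now $\sum_{m\neq0}(-1)^m\e(\xi m)m^{-\rho}$, a Bernoulli polynomial of degree $\rho$. It corresponds to $A_{(2)}$.

\section{General case}

\subsection{Cycles in Hitchin fibres}

Fix $\la$. Choose $\eta_1,\dots,\eta_s\in H^0(K)$ such that the divisors $\Sigma_{ij}$ of $\eta_i-\eta_j$, $i<j$, are reduced, pairwise disjoint and do not contain $o$. A general choice will do, since $K$ has no base points. Let $\Sigma:=\sum\Sigma_{ij}$. For $p\in\Sigma_{ij}$ put $b_p:=\la_j=\min(\la_i,\la_j)$.

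For $x\in X_\la$ let $\Y_x$ be the stack of the following data:
\begin{itemize}
\item bundles $E_i$ of rank $\la_i$ and degree $d_i:=x_i+\frac12\sum_{j\neq i}a_{ij}$, for $i\in[s]$;
\item a quotient $E_{i,p}\oplus E_{j,p}\to Q_p$ of dimension $b_p$, for each $p\in\Sigma_{ij}$.
\end{itemize}
It is a product of Grassmann bundles over $\prod_i\Bun_{\la_i,d_i}$. Hence it is smooth and irreducible, of dimension $(g-1)n^2=D-1$. Put
$$
E:=\bigoplus E_i,\qquad F:=\ker\Big(E\to\bigoplus Q_p\Big),\qquad \theta:=\bigoplus\eta_i .
$$
Since $\eta_i=\eta_j$ on $\Sigma_{ij}$, the field $\theta$ preserves $F$. Also $\deg F=|x|=d$. We obtain a morphism $\iota$ from $\Y_x$ to the stack of Higgs bundles.

The morphism $\iota$ is representable and projective. Indeed, given $(F,\theta)$, the bundle $E\subseteq F(\Sigma)$ is a point of a product of Grassmannians. It is subject to the following closed conditions. We need $\prod(\theta-\eta_i)=0$. The projectors
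$$
\pr_i:=\prod_{j\neq i}\frac{\theta-\eta_j}{\eta_i-\eta_j}
$$
must preserve $E$. The map $\pr_kE\to E/F$ must vanish along $\Sigma_{ij}$ for $k\neq i,j$. Finally, the $\pr_iE$ must have the given ranks and degrees.

It follows that the locus of $\Y_x$ where $(F,\theta)$ is stable is either empty or a $\C^\times$-gerbe over a smooth projective variety $Y_x$ of dimension $D$. This variety maps to a Hitchin fibre. Put
$$
z_{\la,x}:=\iota_*[Y_x]\in V .
$$

\begin{proposition}\label{triangular}
The variety $Y_x$ is non-empty for all $x\in X_\la$. For $x\in X^+_\la$ we have
$$
z_{\la,x}\equiv\sum_{x'\in X^+_\la}m_{x,x'}[\N_{\la,x'}]\pmod{V_{\rhd\la}},
$$
where $m_{x,x}>0$, and $m_{x,x'}=0$ unless $x'([k])\geq x([k])$ for all $k$.
\end{proposition}

\begin{proof}
Relabelling the $\eta_i$ by $\Aut(\la)$, we may assume $x\in X^+_\la$. Let $\bar Y$ be the closure in $\C\times\M$ of the set of $(t,(F,t\theta))$ with $t\neq0$ and $(F,\theta)\in\iota(Y_x)$. It is proper over $\C$, because the Hitchin map is proper, and its fibre $\bar Y_0$ lies in $\N$.

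For a point of $\Y_x$ the kernel of $\prod_{i\leq k}(\theta-\eta_i)$ is $F\cap(E_1\oplus\cdots\oplus E_k)$. This has rank $\la([k])$. Its degree is at least
$$
\sum_{i\leq k}d_i-\sum_{i<j\leq k}a_{ij}-a([k])=x([k])-\tfrac12a([k]).
$$
Take flat limits along a curve in $\bar Y$. We find that at any point of $\bar Y_0$ the sheaf $\ker\theta^k$ has a subsheaf of this rank and of at least this degree. By Theorem~\ref{bozec}, a component of $\N$ contained in $\bar Y_0$ either has type strictly dominating $\la$, or is $\N_{\la,x'}$ with $x'([k])\geq x([k])$ for all $k$.

It remains to show that $\N_{\la,x}\subseteq\bar Y_0$. For then $\iota(Y_x)$ has dimension $D$, and $z_{\la,x}$ is homologous to an effective cycle with support $\bar Y_0$.

Let $\mathfrak T$ be the stack of triples $(t,F_\bullet,\theta)$ of the following kind. Here $t\in\C$, and $0=F_0\subset\cdots\subset F_s=F$ is a flag of bundles with $\rk F_k=\la([k])$ and $\deg F_k=x([k])-\frac12a([k])$. The Higgs field $\theta$ is stable and satisfies $(\theta-t\eta_k)F_k\subseteq F_{k-1}\otimes K$.

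Let $\mathfrak p$ and $\mathfrak n$ be the bundles of endomorphisms preserving, respectively strictly lowering, the flag. The stack of flags is smooth of dimension $-\chi(\mathfrak p)$. Given $t$ and the flag, the possible $\theta$ are the solutions of an inhomogeneous linear system whose linear part is a two-term complex computing $R\Gamma(\mathfrak n\otimes K)$. So every component of $\mathfrak T$ has dimension at least
$$
1-\chi(\mathfrak p)+\chi(\mathfrak n\otimes K)=1+(g-1)(\rk\mathfrak p+\rk\mathfrak n)=D .
$$
A general point of $\N_{\la,x}$, with $F_k=\ker\theta^k$, gives a point of $\mathfrak T$ with $t=0$. At nearby points with $t=0$ we still have $F_k=\ker\theta^k$, by semicontinuity of the rank. There the fibre $t=0$ injects into the stack of nilpotent Higgs bundles, which has dimension $D-1$. Our point is therefore a limit of points with $t\neq0$. So it suffices to prove that a point of $\mathfrak T$ with $t=1$ comes from $\Y_x$.

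For such a point put $G_i:=\pr_iF_i\cong F_i/F_{i-1}$. Off $\Sigma$ we have $F=\bigoplus G_i$. Near $p\in\Sigma_{ij}$ we have $F=F'\oplus\bigoplus_{k\neq i,j}G_k$, with an exact sequence $0\to G_i\to F'\to G_j\to0$. Since $\pr_i$ has at most a simple pole, $G_i\subseteq\pr_iF'\subseteq G_i(p)$. The space $\pr_iF'/G_i$ is a quotient of $G_{j,p}$, so it has dimension at most $\la_j\leq\la_i$.

Near $p$ choose $E_i$ between $\pr_iF'$ and $G_i(p)$ with $\dim E_i/G_i=\la_j$, and put $E_k=G_k$ for $k\neq i$. Then $E/F\cong E_i/G_i$ near $p$, and this is a quotient of $E_{i,p}\oplus E_{j,p}$ of dimension $b_p$. Globally $\deg E_i=\deg G_i+\sum_{j>i}a_{ij}=d_i$, as required.
\end{proof}

\subsection{Verlinde's formula}

Let $\delta:=(d/n,\dots,d/n)\in\R^n$. For $\bu\in\R^n$, and $\tau\in\R^n$ with $|\tau|=d$, put
$$
B_\bu(\tau):=\sum_y\frac{\e(\tau\cdot y)}{\Delta(y)^\rho}.
$$
The sum runs over the $y\in\bu+\Z^n$ with distinct entries, modulo $\Z(1,\dots,1)$. It converges absolutely since $\rho\geq2$.

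Split vectors of $\R^n$ into blocks $y=(y^{(1)},\dots,y^{(s)})$ of lengths $\la_i$. Let $\Sym_\la$ be the corresponding Young subgroup and $\Delta_\la(y):=\prod\Delta(y^{(i)})$. For $u\in\R^s$ let $\tilde u\in\R^n$ have the constant value $u_i$ on the $i$th block. Let $\gamma=(\gamma^{(1)},\dots,\gamma^{(s)})$ be the Chern roots of the $E_{i,o}$ on $Y_x$. Finally put
$$
\Pi_\la(u):=\prod_{i<j}\sin^{a_{ij}}\pi(u_i-u_j),\qquad
\sgn(x):=(-1)^{\sum_i(\la_i-1)x_i}.
$$
The symbol $\doteq$ denotes equality up to a non-zero constant depending only on $g$, $d$ and $\la$.

\begin{proposition}\label{volume}
There is a neighbourhood of $0$ in $\{\xi\in\R^n:|\xi|=0\}$ on which
\begin{equation}\label{volume-fmla}
\sum_{x\in X_\la}\sgn(x)\,\e(u\cdot x)\int_{Y_x}e^\omega\sum_{w\in\Sym_\la}e^{w\xi\cdot\gamma}
\doteq\Pi_\la(u)\,B_{\tilde u}(\delta+\xi)
\end{equation}
for every $u\in\R^s$ with entries distinct modulo $\Z$.
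\end{proposition}

Let $\tau=\delta+\xi$ be rational and strictly decreasing on each block, with $|\xi|=0$. Let $k\geq1$ be such that $k\tau$ is integral. Writing $\Sch_\mu$ for the Schur functor, put
$$
\V_k:=\Theta(F)^k\otimes\bigotimes_i\Sch_{k\tau^{(i)}}(E_{i,o}).
$$
The $E_{i,o}$ are the eigenspaces of $\theta$ in $F_o$, so $\V_k$ depends only on $(F,\theta)$. Scalars act trivially on it, so it descends to $Y_x$.

\begin{lemma}\label{extension}
If $\|\xi\|_1<1/n$, then $H^0(\Y_x,\V_k)=H^0(Y_x,\V_k)$.
\end{lemma}

\begin{proof}
The stack $\Y_x$ is smooth and irreducible and its stable locus is non-empty. So it suffices to show that a section $\sigma$ over the stable locus has no pole along an arc $\operatorname{Spec}\C[[\varpi]]\to\Y_x$ with stable generic point.

Let $F$ be the corresponding family. By Langton's algorithm~\cite[Theorem 2.B.1]{HL}, applied to the spectral sheaves, finitely many elementary modifications turn $F$ into a family $F^{\rm st}$ with stable special fibre. Each modification replaces $F$ by $F'=\ker(F\to G)$, where $G$ is the quotient of the special fibre by its maximal destabilizing Higgs subbundle. Since $\iota$ is proper, $F^{\rm st}$ comes from an arc in the stable locus with the same generic point. Thus $\sigma$ lies in the lattice $\V_k(F^{\rm st})$. It is now enough to check that $\V_k(F')\subseteq\V_k(F)$ for each modification.

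Let $G$ have rank $r$ and degree $d'$, so that $rd/n-d'\geq1/n$. We have $\Theta(F')=\varpi^{-d'}\Theta(F)$. The lattice $F'_o$ is obtained from $F_o$ by multiplying $r$ vectors of a basis of eigenvectors by $\varpi$. The weights of $\bigotimes\Sch_{k\tau^{(i)}}$ lie in the convex hull of $\Sym_\la\cdot k\tau$. Hence any $r$ entries of such a weight add up to at least $k(rd/n-\|\xi\|_1)$. So $\V_k(F')\subseteq\varpi^m\V_k(F)$ for an integer $m\geq k(rd/n-d'-\|\xi\|_1)>0$.
\end{proof}

We use the Verlinde formula in the following form. Let $\mu_p$ be dominant weights of $\mathrm{GL}_r$ with $\mu_{p,1}-\mu_{p,r}\leq k$, attached to finitely many distinct points $p$. Put $\kappa:=k+r$. The space
$$
H^0\Big(\Bun_{r,d'},\ \Theta(E)^k\otimes\bigotimes_p\Sch_{\mu_p}E_p\Big)
$$
is zero unless $\sum|\mu_p|=kd'$, and in that case its dimension is
\begin{equation}\label{verlinde}
\frac{(-1)^{(r-1)d'}k^g\kappa^{(r-1)(g-1)}}{r!}\sum_v
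\frac{\e(d'|v|/\kappa)\prod_ps_{\mu_p}(\e(v_1/\kappa),\dots,\e(v_r/\kappa))}
{\prod_{\alpha<\beta}\left(2\sin\pi\frac{v_\alpha-v_\beta}\kappa\right)^\rho}.
\end{equation}
Here $s_\mu$ is the Schur function, and $v$ runs over the integer vectors in $(-\kappa/2,\kappa/2]^r$ with distinct entries and $v_r=0$.

This is the formula of~\cite{SZ}. It is stated there on the moduli space of parabolic bundles, which has the same sections because the unstable locus has codimension at least two. Weights with $\mu_1-\mu_r=k$ reduce to the others by a Hecke modification, which changes neither side.

\begin{proof}[Proof of Proposition~\ref{volume}]
\emph{Step 1: Riemann--Roch.} Put $\nu:=\sum\binom{\la_i}2$ and
$$
\vol_x(\tau):=\int_{Y_x}e^\omega\sum_{w\in\Sym_\la}\sgn(w)\frac{e^{w\xi\cdot\gamma}}{\Delta_\la(\gamma)}.
$$
This is the integral of $e^{\omega+\xi\cdot\gamma}$ over the bundle of full flags in the $E_{i,o}$, which has dimension $D+\nu$. By Borel--Weil, $\V_k$ is the direct image of a line bundle of class $k(\omega+\xi\cdot\gamma)$ on this flag bundle.

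The flag bundle is pulled back from $\iota(Y_x)$, where $\omega$ is ample. So $\omega+\xi\cdot\gamma$ is nef when $\xi$ is a small positive multiple of one of the finitely many generators of the dominant cone. By convexity it is nef for all small dominant $\xi$. Asymptotic Riemann--Roch and Lemma~\ref{extension} now give
\begin{equation}\label{RR}
\vol_x(\tau)=\lim_k\,k^{-D-\nu}h^0(\Y_x,\V_k),
\end{equation}
where $k$ runs over the multiples of a fixed integer.

\emph{Step 2: factorization.} We have $\Theta(F)=\bigotimes\Theta(E_i)\otimes\bigotimes\det Q_p$. For $p\in\Sigma_{ij}$ and $b=b_p$, the direct image of $(\det Q_p)^k$ along the Grassmannian is
$$
\Sch_{(k^b)}(E_{i,p}\oplus E_{j,p})=\bigoplus_{k\geq\mu_1\geq\cdots\geq\mu_b\geq0}
\Sch_\mu E_{i,p}\otimes\Sch_{(k-\mu_b,\dots,k-\mu_1)}E_{j,p}.
$$
So $h^0(\Y_x,\V_k)$ is a sum, over families $(\mu_p)_{p\in\Sigma}$, of products of $s$ Verlinde numbers. The point $t=(\mu_p/k)$ lies in the polytope
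$$
\mathcal P:=\prod_{p\in\Sigma}\{1\geq t_{p,1}\geq\cdots\geq t_{p,b_p}\geq0\}.
$$
The conditions for the Verlinde numbers to be given by~\eqref{verlinde} read $\ell(t)=x-\bar\tau$, where
$$
\bar\tau:=(|\tau^{(1)}|,\dots,|\tau^{(s)}|),\qquad
\ell(t):=\sum_{i<j}\sum_{p\in\Sigma_{ij}}\left(|t_p|-\tfrac12b_p\right)(\epsilon_i-\epsilon_j).
$$
Note that $\ell(\mathcal P)=\mathcal Z_\la$. For small $\xi$ and $x\in\Z^s$, the point $x-\bar\tau$ is interior to $\mathcal Z_\la$ if $x\in X_\la$, and is outside $\mathcal Z_\la$ otherwise.

For $b\leq r$, $t\in\R^b$, and $y\in\R^r$ with distinct entries, put
$$
\psi_y(t):=\frac1{\Delta(y)}\det\left(\e(y_\alpha t_1),\dots,\e(y_\alpha t_b),\,y_\alpha^{r-b-1},\dots,y_\alpha,1\right)_{1\leq\alpha\leq r}.
$$
Adding a constant $u$ to all entries of $y$ multiplies $\psi_y(t)$ by $\e(u|t|)$.

Let $\mu=(\mu_1,\dots,\mu_b,0,\dots,0)$ be dominant with $\mu/k$ bounded, and let $v$ be fixed. By Weyl's character formula,
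$$
(2\pi i/k)^{\binom r2-\binom{r-b}2}s_\mu(\e(v_1/\kappa),\dots,\e(v_r/\kappa))=\psi_v(\mu_1/k,\dots,\mu_b/k)+o(1)
$$
uniformly in $\mu$. By Weyl's dimension formula the left side is also bounded uniformly in $v$. In~\eqref{verlinde} we have
$$
\kappa^{-\rho\binom r2}\prod_{\alpha<\beta}\Big(2\sin\pi\frac{v_\alpha-v_\beta}\kappa\Big)^{-\rho}\leq\prod_{\alpha<r}|v_\alpha|^{-\rho},
$$
and the right side is summable. We may therefore pass to the limit in~\eqref{verlinde} term by term, uniformly in the weights. The sum over $(\mu_p)$ becomes a Riemann sum on $\mathcal P\cap\ell^{-1}(x-\bar\tau)$.

We count the powers of $k$. The prefactors and sines contribute $(g-1)\sum\la_i^2+s$, and the characters at $o$ contribute $\nu$. Each $p\in\Sigma_{ij}$ contributes $\la_i\la_j-b_p$. The Riemann sum contributes $\sum b_p-s+1$. The total is $D+\nu$.

For integral $v$ we have $\psi_v(1-t_b,\dots,1-t_1)=(-1)^{\binom b2}\psi_v(-t)$. So~\eqref{RR} gives
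\begin{equation}\label{slice}
\sgn(x)\vol_x(\tau)\doteq\sum_v\Lambda_v(x-\bar\tau)\prod_i\frac{\psi_{v^{(i)}}(\tau^{(i)})}{\Delta(v^{(i)})^\rho}.
\end{equation}
Here $v$ runs over the vectors of $\Z^n$ in which each block has distinct entries and ends in $0$. The function $\Lambda_v$ is the density of the direct image under $\ell$ of the measure
$$
\prod_{i<j}\prod_{p\in\Sigma_{ij}}\psi_{v^{(i)}}(t_p)\,\psi_{v^{(j)}}(-t_p)\,dt
$$
on $\mathcal P$. It is supported on $\mathcal Z_\la$ and is continuous in the interior.

\emph{Step 3: Fourier transform.} Let $y\in u+\Z^r$ and $y'\in u'+\Z^b$ have distinct entries, with $u-u'\notin\Z$. Then
$$
\int_0^1\e((y_\alpha-y'_\beta)t)\,dt=\frac{\e(u-u')-1}{2\pi i\,(y_\alpha-y'_\beta)}.
$$
Expanding the two determinants and using the Cauchy--Vandermonde identity
$$
\det\Big(\frac1{y_\alpha-y'_1},\dots,\frac1{y_\alpha-y'_b},\,y_\alpha^{r-b-1},\dots,1\Big)
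=\pm\frac{\Delta(y)\Delta(y')}{\prod_{\alpha,\beta}(y_\alpha-y'_\beta)},
$$
in which the sign depends only on $r$ and $b$, we get
$$
\int_{1\geq t_1\geq\cdots\geq t_b\geq0}\psi_y(t)\psi_{y'}(-t)\,dt
=\pm\frac{(\e(u-u')-1)^b}{(2\pi i)^b\prod_{\alpha,\beta}(y_\alpha-y'_\beta)}.
$$
Now let $u\in\R^s$ have entries distinct modulo $\Z$, let $m\in\Z^s$, and put $y:=v+\tilde m+\tilde u$. Each $\Sigma_{ij}$ has $\rho$ points and $a_{ij}$ is even. Therefore
$$
\widehat\Lambda_v(u+m):=\int\Lambda_v(\zeta)\,\e((u+m)\cdot\zeta)\,d\zeta
\doteq\Pi_\la(u)\prod_{i<j}\prod_{\alpha,\beta}\big(y^{(i)}_\alpha-y^{(j)}_\beta\big)^{-\rho}.
$$

\emph{Step 4: Poisson summation.} The last expression is absolutely summable over $m\in\Z^s/\Z(1,\dots,1)$, and $\Lambda_v$ is continuous at all the points $x-\bar\tau$. Hence
$$
\sum_{x\in X_\la}\Lambda_v(x-\bar\tau)\,\e(u\cdot x)=\sum_m\widehat\Lambda_v(u+m)\,\e((u+m)\cdot\bar\tau).
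$$
Insert this in~\eqref{slice}. The factor $\e((u+m)\cdot\bar\tau)$ turns $\prod\psi_{v^{(i)}}(\tau^{(i)})$ into $\prod\psi_{y^{(i)}}(\tau^{(i)})$. As $v$ and $m$ vary, $y$ runs over the index set of $B_{\tilde u}$. This set is stable under $\Sym_\la$, so we obtain
$$
\sum_x\sgn(x)\,\e(u\cdot x)\vol_x(\tau)\doteq\Pi_\la(u)\sum_y\frac{\e(\tau\cdot y)}{\Delta_\la(y)\Delta(y)^\rho}.
$$
Both sides are continuous in $\tau$ and alternating under $\Sym_\la$. The identity thus holds for all real $\tau$ near $\delta$ with $|\tau|=d$, in a neighbourhood that does not depend on $u$. Applying $\Delta_\la(\partial_\tau)$, in the sense of distributions, gives~\eqref{volume-fmla}.
\end{proof}

Up to a permutation and an integral translation, any $\bu\in\R^n$ has the form $\tilde u$ as in the proposition. The relevant partition is given by the multiplicities of the entries of $\bu$ modulo $\Z$. So $B_\bu$ is a polynomial near $\delta$, and we may define $L_\bu\in R^*$ by
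$$
L_\bu(\phi):=\e(-\delta\cdot\bu)\,(\phi(\partial)B_\bu)(\delta).
$$
It is unchanged by permuting the entries of $\bu$. An integral translation of $\bu$ multiplies it by a root of unity. Put
$$
Z_\la(u):=\sum_{x\in X_\la}\sgn(x)\,\e\left(u\cdot(x-\tfrac dn\la)\right)z_{\la,x}.
$$
Applying $\phi(\partial_\xi)$ to~\eqref{volume-fmla} at $\xi=0$ gives
\begin{equation}\label{key}
\Phi(Z_\la(u))\doteq\Pi_\la(u)\,L_{\tilde u}
\end{equation}
whenever the entries of $u$ are distinct modulo $\Z$.

Since $\Phi$ is injective, \eqref{key} shows that $z_{\la,x}$ does not depend on the $\eta_i$, and depends only on the $\Aut(\la)$-orbit of $x$. Let $U_\la$ be the span of the $z_{\la,x}$. By Proposition~\ref{triangular}, the $z_{\la,x}$ with $x\in X^+_\la$ are a basis of $U_\la$ and
\begin{equation}\label{splitting}
V=\bigoplus_\la U_\la,\qquad V_{\unrhd\la}=\bigoplus_{\mu\unrhd\la}U_\mu .
\end{equation}

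For a polynomial $f$ on $\{\xi\in\C^s:|\xi|=0\}$ and a translation invariant analytic function $G(u)$, write $f[G]:=(f(\partial_u/2\pi i)G)(0)$. Put
$$
z_{\la,f}:=f[Z_\la]=\sum_{x\in X_\la}\sgn(x)f(x-\tfrac dn\la)\,z_{\la,x}.
$$
By~\eqref{DM}, the map $f\mapsto z_{\la,f}$ is an isomorphism from $\I_\la$ to $U_\la$.

\subsection{Bernoulli series}

The following lemma is a consequence of Szenes's residue formula~\cite{Sz}. We give a direct proof. A polynomial of negative degree is understood to be zero.

\begin{lemma}\label{bernoulli}
Let $\varphi$ be a homogeneous rational function of degree $k$ in the differences $v_\alpha-v_\beta$, $\alpha,\beta\in[m]$, whose denominator is a product of such differences. On $\{\sigma\in\R^m:|\sigma|=d\}$ consider the distribution
$$
\sum_v\varphi(v)\,\e(\sigma\cdot v),
$$
summed over the $v\in\Z^m/\Z(1,\dots,1)$ with distinct entries. Near any point with $\sigma(I)\notin\Z$ for all proper $I$, it is a polynomial of degree at most $-k$.
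\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. By partial fractions we may assume that $\varphi=\prod_{e\in\Gamma}v_e^{k_e}$ with $k_e\in\Z$. Here $\Gamma$ is a tree on $[m]$ and $v_e$ is the difference along the edge $e$.

First sum over all $v$ with $v_e\neq0$ for every $e\in\Gamma$. The result is the product of the series
$$
\sum_{l\neq0}l^{k_e}\,\e(l\sigma(I_e)),
$$
where $I_e$ is one side of the edge $e$. Where $\sigma(I_e)\notin\Z$, this series is locally a polynomial of degree $-k_e$ if $k_e\leq0$, and is zero if $k_e>0$. So the product has degree at most $-k$.

The terms we have added are those in which some entries of $v$ coincide. Group them by the pattern of coincidences. Each group is a series of the same kind in fewer variables, with the same $k$, and with $\sigma$ replaced by its sums over the classes of equal entries. The induction hypothesis applies to it.
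\end{proof}

\begin{proposition}\label{bound}
If $\deg f\leq k$, then $z_{\la,f}\in W_{2(c_\la+k)-4D}V$.
\end{proposition}

\begin{proof}
Fix $u\in\R^s$ with distinct entries. For small real $\varepsilon\neq0$,
\begin{equation}\label{eps}
\Pi_\la(\varepsilon u)B_{\varepsilon\tilde u}(\tau)
=\sum_v\Pi_\la(\varepsilon u)\,\frac{\e(\varepsilon\,\tau\cdot\tilde u)\,\e(\tau\cdot v)}{\Delta(v+\varepsilon\tilde u)^\rho},
\end{equation}
summed over the $v\in\Z^n/\Z(1,\dots,1)$ with distinct entries within each block. We claim that the coefficient of $\varepsilon^k$ is, near $\tau=\delta$, a polynomial in $\tau$ of degree at most $c_\la+k$.

Group the terms by the pattern of coincidences among the entries of $v$. Consider a pattern with $r$ coincident pairs. Blocks $i$ and $j$ share at most $\min(\la_i,\la_j)$ values, so $\rho r\leq a_\la$. Apart from $\e(\tau\cdot v)$, a term with this pattern is a product of three factors.

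The first is $\Pi_\la(\varepsilon u)$ divided by the factors of $\Delta^\rho$ coming from coincident pairs. It depends only on the pattern and is divisible by $\varepsilon^{a_\la-\rho r}$. The second is $\e(\varepsilon\,\tau\cdot\tilde u)$, whose coefficient of $\varepsilon^{k_1}$ has degree at most $k_1$ in $\tau$. The third is the inverse of the remaining factors of $\Delta^\rho$. Its coefficient of $\varepsilon^{k_2}$ is a homogeneous rational function of degree $-\rho\binom n2+\rho r-k_2$ in the distinct values of $v$.

The terms are holomorphic in a fixed disc in $\varepsilon$ and the series converges uniformly there. So we may take Taylor coefficients term by term. No proper partial sum of $\delta$ is an integer, so Lemma~\ref{bernoulli} applies. The contribution of the pattern to the coefficient of $\varepsilon^k$ has degree at most
$$
k_1+k_2+\rho\tbinom n2-\rho r\leq k-(a_\la-\rho r)+\rho\tbinom n2-\rho r=c_\la+k .
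$$
This proves the claim.

Now let $\phi\in R_j$. By the claim and~\eqref{volume-fmla}, $\Phi(Z_\la(\varepsilon u))(\phi)$ vanishes to order at least $j-c_\la$ at $\varepsilon=0$. As $u$ ranges over a dense set, $\Phi(z_{\la,f})(\phi)=0$ whenever $j>c_\la+\deg f$. We conclude by Lemma~\ref{weights}.
\end{proof}

\subsection{Rescaling}

Put $M:=n+1$, and let $\Psi$ be the operator on $R^*$ that multiplies $R_j^*$ by $M^{-j}$.

\begin{proposition}\label{rescale}
Let $f\in\I_\la$ be homogeneous of degree $k$. There is an $f'\in\I_\la$ of degree less than $k$ such that
$$
\Psi\Phi(z_{\la,f})\equiv M^{-c_\la-k}\,\Phi(z_{\la,f})+\Phi(z_{\la,f'})
\pmod{\textstyle\sum_{l(\mu)>l(\la)}\Phi(U_\mu)} .
$$
\end{proposition}

\begin{proof}
In the series $B_\bu$ normalize $y$ by $y_n=\bu_n$ and write $y=My'$. Then $y'\in\bu'+\Z^n$, where $\bu'=(\bu+\bh)/M$ for a unique $\bh\in\{0,\dots,M-1\}^n$ with $\bh_n=0$. Since $M\delta=\delta+(d,\dots,d)$, we get
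$$
B_\bu(\delta+\xi)=M^{-\rho\binom n2}\sum_\bh\e(d|\bu'|)\,B_{\bu'}(\delta+M\xi).
$$
Therefore
\begin{equation}\label{distribution}
\Psi L_\bu=M^{-\rho\binom n2}\sum_\bh\e(d|\bh|/n)\,L_{(\bu+\bh)/M}.
\end{equation}

Take $\bu=\tilde u$, where the entries of $u\in\R^s$ are distinct modulo $\Z$. If $\bh$ is not constant on each block, then $(\tilde u+\bh)/M$ takes more than $s$ values modulo $\Z$. By~\eqref{key} the corresponding term lies in $\Phi(U_\mu)$ for some $\mu$ with $l(\mu)>s$. Modulo such terms, \eqref{key} and~\eqref{distribution} give
\begin{equation}\label{transfer}
\Psi\Phi(Z_\la(u))\equiv M^{-\rho\binom n2}\sum_h\e(d\,\la\cdot h/n)\,
\frac{\Pi_\la(u)}{\Pi_\la\left(\frac{u+h}M\right)}\,\Phi\Big(Z_\la\Big(\frac{u+h}M\Big)\Big),
\end{equation}
summed over $h\in\{0,\dots,M-1\}^s$ with $h_s=0$. The quotient of the $\Pi_\la$ is a product, over $i<j$, of entire functions of $u_i-u_j$. So~\eqref{transfer} holds for all $u$, and we may apply $f[\,\cdot\,]$ to it.

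Suppose $h\neq0$. Then $I:=\{i:h_i=0\}$ is proper. For $i\in I$ and $j\notin I$, the corresponding sine in the denominator does not vanish at $u=0$. The quotient is thus divisible by $p_I(u)$ as a power series. Since $p_I(\partial)f=0$, this term contributes nothing.

For $h=0$ the quotient is an $\Aut(\la)$-invariant series $\vartheta(u)$ with constant term $M^{a_\la}$. We have
$$
f\left[\vartheta(u)Z_\la(u/M)\right]=z_{\la,f_1},\qquad f_1(\xi):=\left(\vartheta(\partial/2\pi i)f\right)(\xi/M).
$$
The polynomial $f_1$ lies in $\I_\la$ and equals $M^{a_\la-k}f$ plus terms of lower degree. As $c_\la=\rho\binom n2-a_\la$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Choose a homogeneous basis of each $\I_\la$. By~\eqref{splitting} the corresponding cycles $z_{\la,f}$ form a basis of $V$.

\begin{proposition}\label{basis}
The basis elements $z_{\la,f}$ with $c_\la+\deg f\leq j$ form a basis of $W_{2j-4D}V$.
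\end{proposition}

\begin{proof}
Order the basis first by decreasing $l(\la)$ and then by increasing $\deg f$. By Proposition~\ref{rescale}, $\Psi$ preserves $\Phi(V)$ and is triangular in this basis, with diagonal entries $M^{-c_\la-\deg f}$. On the other hand, $\Psi$ is diagonalizable on $R^*$ with eigenspaces $R_i^*$. Hence $\Phi(V)=\bigoplus_i(\Phi(V)\cap R_i^*)$, and the dimension of the $i$th summand is the number of basis elements with $c_\la+\deg f=i$.

By Lemma~\ref{weights}, $\dim W_{2j-4D}V$ is then the number of basis elements with $c_\la+\deg f\leq j$. These elements lie in $W_{2j-4D}V$ by Proposition~\ref{bound}, so they span it.
\end{proof}

It follows that $W_kV=\bigoplus_\la(W_kV\cap U_\la)$ for all $k$. The element $z_{\la,f}$ has weight $-2D-2i$ with $i=D-c_\la-\deg f$. So Lemma~\ref{hilbert} gives $\wt(U_\la;q)=A_\la(q)$. By~\eqref{splitting}, the projection $U_\la\to V_{\unrhd\la}/V_{\rhd\la}$ is an isomorphism of filtered spaces. This proves Theorem~\ref{main}.

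Part (i) of Corollary~\ref{cor} follows by setting $q=1$ and using~\eqref{RV-fmla} and Theorem~\ref{bozec}. Part (ii) follows by summing over $\la$ and using~\eqref{HL}.

\end{document}
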